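# Exact conditions for universal matrix randomization, and a matrix Maurey–Pisier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imekraz proved that randomization by independent invariant matrices is universal in $L^p$, assuming a moment bound on their operator norms. We replace his hypotheses by a necessary and sufficient condition, valid for arbitrary independent laws. For invariant matrices we then prove universality in every Banach space of finite cotype, under a hypothesis that cannot be weakened: the Schatten classes are the worst case. Finally, for matrices with i.i.d. entries acting on spectral clusters of a compact manifold, we find a sharp tail exponent that is strictly smaller than $p$.

## 1. Known results and new results

The scalar field is $\mathbb R$ or $\mathbb C$. In the real case "unitary" means orthogonal, and a complex Banach space may be regarded as a real one. For a matrix $A$, put $|A|=(A^*A)^{1/2}$. We write $\|A\|_r$ for the Schatten norm, $\|A\|_\infty$ for the operator norm, and $S_r$ for the Schatten class on $\ell^2$. A random matrix $M$ is *invariant* if $UM$ has the law of $M$ for every unitary $U$.

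### Known results

Let $(X,\mu)$ be $\sigma$-finite, $1\le p<\infty$ and $r=\max(2,p)$. Let $E_n\subset L^2\cap L^p$ have orthonormal basis $\phi_{n,1},\dots,\phi_{n,d_n}$, and put $e_n=\sum_i|\phi_{n,i}|^2$. For $u_n\in E_n$ and independent random $d_n\times d_n$ matrices $M_n$, consider
$$\sum_n\ \sum_{i,j}(M_n)_{ij}\langle u_n,\phi_{n,j}\rangle\,\phi_{n,i}.\tag{1}$$

**Theorem (Imekraz [I1]).** *Suppose that the $M_n$ are invariant and that*
$$\sup_n\mathbb E\|M_n\|_\infty^r<\infty,\qquad \mathbb E|M_n|\ge cI\quad(c>0).\tag{2}$$
*Then (1) converges almost surely in $L^p$ if and only if*
$$\Big(\sum_n\|u_n\|_{L^2}^2\,e_n/d_n\Big)^{1/2}\in L^p.\tag{3}$$
*This is also equivalent to convergence in $L^r(\Omega;L^p)$.*

This builds on Marcus and Pisier [MaP], and [I1] extends it to $q$-concave Banach lattices. For $d_n=1$, Maurey and Pisier [MP] proved universality in every Banach space of cotype $q$, given moments of order greater than $q$. The arXiv version of [I1] suggests that the matrix theorem should have a similar Banach space formulation, but obtains one only for lattices. The later papers [I2, I3] treat uniform convergence for particular systems of eigenfunctions, a question not addressed here. For finite $p$, I know of no stronger general theorem than that of [I1].

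### Universality

Let $\xi_n$ be independent random vectors in nonzero finite-dimensional Hilbert spaces $H_n$. Let $g_n$ be independent standard Gaussian vectors in $H_n$. Call $(\xi_n)$ *universal for a Banach space $B$* if, for all linear maps $T_n:H_n\to B$,
$$\sum T_n\xi_n\text{ converges a.s.}\iff\sum T_ng_n\text{ converges a.s.}$$
For matrices we use the normalization of [I1]. Thus $(M_n)$ is universal if $\sum T_n(M_n)$ converges a.s. exactly when $\sum T_n(G_n)$ does, where $G_n$ has i.i.d. centered Gaussian entries of variance $1/d_n$.

A *modification* of $(\xi_n)$ is an independent sequence $(\xi_n')$ such that the total variation distances between the laws of $\xi_n$ and $\xi_n'$ are summable. By coupling and Borel–Cantelli, modification does not change which series converge a.s.

### The exact condition in $L^p$

**Theorem 1.** *Let $1\le p<\infty$ and $r=\max(2,p)$, and let $L^p(\mu)$ be infinite-dimensional. An arbitrary independent sequence $(\xi_n)$ is universal for $L^p(\mu)$ if and only if there are constants $c,K>0$ and a modification $(\xi_n')$ such that, for all $n$ and all unit vectors $y\in H_n$,*
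$$\mathbb E|\langle\xi_n',y\rangle|\ge c,\qquad \mathbb E|\langle\xi_n',y\rangle|^r\le K,\qquad\text{and}\qquad\sum_k|\mathbb E\xi_k'|^2<\infty.\tag{4}$$

No symmetry, centering or integrability is assumed in advance. For the series (1) this gives the following.

**Corollary 2.** *Let $(M_n)$ be independent and $r=\max(2,p)$.*

*(a) All the conclusions of Imekraz's theorem hold if the $M_n$ are centered and, for all unit $v,w\in\mathbb C^{d_n}$,*
$$\mathbb E\big|\sqrt{d_n}\langle M_nv,w\rangle\big|\ge c,\qquad\mathbb E\big|\sqrt{d_n}\langle M_nv,w\rangle\big|^r\le K.$$
*For invariant matrices this is equivalent, up to constants, to*
$$\mathbb E|M_nv|\ge c,\qquad\mathbb E|M_nv|^r\le K\qquad(|v|=1).\tag{5}$$

*(b) Let $p\ne2$. Almost sure convergence of (1) is equivalent to (3), for all choices of $X,E_n,\phi_{n,i},u_n$, if and only if, for every sequence of unit vectors $v_n\in\mathbb C^{d_n}$, the sequence $(\sqrt{d_n}M_nv_n)$ has a modification satisfying (4).*

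Condition (2) implies (5), since $|Mv|\ge\langle|M|v,v\rangle$.

### All spaces of finite cotype

A Banach space has *cotype* $q\in[2,\infty)$ if $\sum\|x_i\|^q\le C_q^q\,\mathbb E\|\sum\varepsilon_ix_i\|^q$ for all finite families, where the $\varepsilon_i$ are independent signs.

For $2\le r<\infty$, say that $(M_n)$ satisfies $(\mathrm C_r)$ if it has an invariant modification such that, for some $c,K>0$, all $n$ and all $d_n\times d_n$ matrices $b$,
$$\mathbb E\|M_n'b\|_1\ge c\|b\|_1,\qquad\mathbb E\|M_n'b\|_r^r\le K^r\|b\|_r^r.\tag{6}$$

**Theorem 3.** *Let $(M_n)$ be independent and invariant.*

*(a) Let $B$ be any Banach space of cotype $q$, and let $r>q$ or $r=q=2$. Then $(\mathrm C_r)$ implies universality for $B$. If the $M_n$ themselves satisfy (6), then all finite sums satisfy*
$$\frac1C\,\mathbb E\Big\|\sum T_n(G_n)\Big\|\le\mathbb E\Big\|\sum T_n(M_n)\Big\|\le\Big(\mathbb E\Big\|\sum T_n(M_n)\Big\|^r\Big)^{1/r}\le C\,\mathbb E\Big\|\sum T_n(G_n)\Big\|,\tag{7}$$
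*where $C$ depends only on $q,r,C_q,c,K$.*

*(b) For $2<r<\infty$, $(\mathrm C_r)$ is equivalent to universality for $S_r$. Condition $(\mathrm C_2)$ is equivalent to universality for $S_1$.*

*(c) The sequence $(M_n)$ is universal for every space of finite cotype if and only if it satisfies $(\mathrm C_r)$ for every $2<r<\infty$. It is universal for every space of cotype 2 if and only if it satisfies $(\mathrm C_2)$.*

In particular, universality for the single space $S_r$ implies universality for every Banach space of cotype less than $r$.

A convenient sufficient condition for (6) is the scalar Maurey–Pisier hypothesis, read in the order of positive matrices:
$$\mathbb E|M_n|\ge cI,\qquad\mathbb E|M_n|^r\le K^rI.\tag{8}$$
Indeed $\|Mb\|_1\ge\operatorname{tr}(|M||b^*|)$, and $\|Mb\|_r^r\le\operatorname{tr}(|M|^r|b^*|^r)$ by the Araki–Lieb–Thirring inequality. Clearly (2) implies (8).

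**Examples.** Let $d_n\to\infty$. Let $\theta_n,\theta_n'$ be uniform unit vectors and $U_n$ Haar unitaries, all independent.

* The matrices $U_n(I+(\log d_n)\theta_n\theta_n^*)$ satisfy (8) for every $r$. They are universal for every space of finite cotype, although their operator norms tend to infinity surely.
* The matrices $M_n=\sqrt{d_n}\,\theta_n\theta_n'^*$ have $\|M_n\|_\infty=\sqrt{d_n}$ and $\mathbb E|M_n|=d_n^{-1/2}I$, so both parts of (2) fail. Yet they satisfy (5) for every $r$. Taking $b=I$ shows that they fail $(\mathrm C_r)$ for $r>2$. So the conditions for $L^p$ and for general spaces are different.

### Compact manifolds

Let $X$ be a compact boundaryless Riemannian manifold of dimension $d\ge2$. For $n\ge1$, let $E_n$ be the spectral subspace of $\sqrt{-\Delta}$ for $(\kappa n,\kappa n+\kappa]$. As in [I1], $\kappa$ is large enough that the local Weyl law gives $e_n(x)\asymp d_n\asymp n^{d-1}$. On the sphere we instead take $E_n$ to be the spherical harmonics of degree $n$. Then (3) says that $\sum\|u_n\|_{L^2}^2<\infty$.

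**Theorem 4.** *Let $2<p<\infty$. Let $M_n=d_n^{-1/2}(\zeta_{nij})$, where the $\zeta_{nij}$ are i.i.d. copies of a real, centered, nonzero variable $\zeta$. Put*
$$s=\max\Big(\frac{4p}{p+2},\ \frac{(d-1)p}{d}\Big)\in(2,p).$$
*Suppose that*
$$\sup_{t>0}t^s\,\mathbb P(|\zeta|>t)<\infty.\tag{9}$$
*Then, for all orthonormal bases and all $u_n\in E_n$, the series (1) converges a.s. in $L^p$ if and only if $\sum\|u_n\|_{L^2}^2<\infty$.*

*Conversely, this conclusion implies (9) on every manifold when $p\ge\frac{2(d+1)}{d-1}$, and on the sphere for every $p>2$.*

For these matrices, the general scalar theorem in [I1] requires a finite moment of order $p$.

## 2. Two lemmas

The first lemma is standard; compare [MaP, I1]. Write $Y_J=\sum_{n\in J}Y_n$.

**Lemma 5.** *Let $(Y_n)$ and $(Z_n)$ each be a sequence of independent $B$-valued variables, with $Z_n$ centered Gaussian. Suppose that for every finite $J$,*
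$$c\,\mathbb E\|Z_J\|\le\mathbb E\|Y_J\|,\qquad(\mathbb E\|Y_J\|^2)^{1/2}\le C\,\mathbb E\|Z_J\|.$$
*Then each of $\sum Y_n$ and $\sum Z_n$ converges a.s. if and only if $\mathbb E\|Z_{[m,n]}\|\to0$ as $m,n\to\infty$.*

*Proof.* The Paley–Zygmund inequality gives
$$\mathbb P\big(\|Y_J\|\ge\tfrac c2\mathbb E\|Z_J\|\big)\ge c^2/(4C^2).$$
Hence $\sum Y_n$ is Cauchy in probability exactly when $\mathbb E\|Z_{[m,n]}\|\to0$. The same holds for $\sum Z_n$, because all moments of the norm of a Gaussian vector are equivalent. For independent summands, convergence in probability is equivalent to a.s. convergence [LT, Theorem 6.1]. ∎

The next lemma gives the necessity of the upper moment bounds. It is a version of the Nikishin–Maurey change of measure principle for independent variables.

**Lemma 6.** *Let $(\xi_n)$ be independent, and let $\mathcal F_n$ be a family of nonnegative Borel functions of $\xi_n$. Suppose that*
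$$\sum_{n,j}\lambda_{nj}f_{nj}<\infty\quad\text{a.s.}$$
*whenever $f_{nj}\in\mathcal F_n$ (finitely many for each $n$), $\lambda_{nj}\ge0$ and $\sum\lambda_{nj}<\infty$. Then there are events $\Omega_n\in\sigma(\xi_n)$ with*
$$\sum_n\mathbb P(\Omega_n^c)<\infty,\qquad\sup_n\sup_{f\in\mathcal F_n}\mathbb E[f1_{\Omega_n}]<\infty.$$

*Proof.* Let $\mathcal C_n$ be the convex cone of pairs $(F,\lambda)$ such that $F$ is bounded and $\sigma(\xi_n)$-measurable, $0\le F\le\sum_j\lambda_jf_j$ and $\lambda=\sum_j\lambda_j$, for some finite family $f_j\in\mathcal F_n$, $\lambda_j\ge0$. Put
$$\beta_n(K)=\sup_{(F,\lambda)\in\mathcal C_n}\big(\mathbb E\min(1,F)-K\lambda\big)\in[0,1].$$

We claim that $\sum_n\beta_n(K)<\infty$ for some $K>0$. Suppose not. Given $k$, choose for each $n$ a pair with
$$a_n:=\mathbb E\min(1,F_n)\ge2^k\lambda_n+\tfrac12\beta_n(2^k).$$
Since $a_n\le1$ and $\sum a_n=\infty$, there is an interval $J_k$, to the right of $J_{k-1}$, with $1\le\sum_{J_k}a_n\le2$. Then $\sum_{J_k}\lambda_n\le2^{1-k}$.

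Use these pairs on $J_k$, for each $k$, and the zero pair elsewhere. We get $\sum\lambda_n<\infty$ and $\sum\mathbb E\min(1,F_n)=\infty$. By independence $\sum F_n=\infty$ a.s., contrary to the hypothesis. This proves the claim.

Fix such a $K$. The set of $\sigma(\xi_n)$-measurable $w$ with $0\le w\le1$ is convex and weak* compact in $L^\infty$. The expression
$$\mathbb E[1-w+wF]-K\lambda$$
is affine and weak* continuous in $w$, and affine in $(F,\lambda)$. Its minimum over $w$ is $\mathbb E\min(1,F)-K\lambda$. Ky Fan's minimax theorem therefore gives $w_n$ with
$$\mathbb E[1-w_n]+\mathbb E[w_nF]-K\lambda\le\beta_n(K)\qquad\text{on }\mathcal C_n.$$
The zero pair gives $\mathbb E[1-w_n]\le\beta_n(K)$. Scaling a pair to infinity gives $\mathbb E[w_nF]\le K\lambda$. By monotone convergence, $\mathbb E[w_nf]\le K$ for $f\in\mathcal F_n$. The events $\Omega_n=\{w_n\ge1/2\}$ then satisfy $\mathbb P(\Omega_n^c)\le2\beta_n(K)$ and $\mathbb E[f1_{\Omega_n}]\le2K$. ∎

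## 3. Proofs of Theorem 1 and Corollary 2

### Sufficiency in Theorem 1

This direction is the usual Khintchine–Fubini argument. For independent centered scalars $V_n$, the Marcinkiewicz–Zygmund and Minkowski inequalities give
$$\Big(\sum(\mathbb E|V_n|)^2\Big)^{1/2}\lesssim\mathbb E\Big|\sum V_n\Big|\le\Big\|\sum V_n\Big\|_{L^r(\Omega)}\lesssim_r\Big(\sum\|V_n\|_{L^r(\Omega)}^2\Big)^{1/2}.\tag{10}$$

We may assume that $(\xi_n)$ itself satisfies (4). Write $(T_nh)(x)=\langle h,t_n(x)\rangle$. Put $\sigma_J=(\sum_{n\in J}|t_n|^2)^{1/2}$ and $Y_n=T_n\xi_n$.

Suppose first that the $\xi_n$ are centered. Apply (10) at each $x$, and then Minkowski's integral inequality, using $1\le p\le r$. This gives
$$\|\sigma_J\|_{L^p}\lesssim\mathbb E\|Y_J\|_{L^p}\le\big(\mathbb E\|Y_J\|_{L^p}^r\big)^{1/r}\lesssim\|\sigma_J\|_{L^p}.\tag{11}$$

In general, put $m_n=\mathbb E\xi_n$. For large $n$, the vectors $\xi_n-m_n$ satisfy (4) with constants $c/2$ and $2^rK$. Also
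$$\Big|\sum_JT_nm_n\Big|\le\Big(\sum_J|m_n|^2\Big)^{1/2}\sigma_J .$$
Hence (11) holds for all finite $J\subset[n_0,\infty)$, if $n_0$ is large enough.

The Gaussian vectors satisfy (11) too. By Lemma 5, both series converge a.s. exactly when $(\sum_n|t_n|^2)^{1/2}\in L^p$.

### Necessity in Theorem 1

Let $(\xi_n)$ be universal for $L^p$. It is then universal for the scalar field. We first show that, for unit vectors $y_{nj}\in H_n$ (finitely many for each $n$) and summable $\lambda_{nj}\ge0$,
$$\sum_{n,j}\lambda_{nj}|\langle\xi_n,y_{nj}\rangle|^r<\infty\quad\text{a.s.}\tag{12}$$

If $p>2$, choose disjointly supported unit vectors $\psi_{nj}\in L^p$ and put
$$T_nh=\sum_j\lambda_{nj}^{1/p}\langle h,y_{nj}\rangle\psi_{nj}.$$
The Gaussian series converges a.s., so $\sum T_n\xi_n$ does too. This is (12).

If $p\le2$, take signs $\varepsilon_{nj}$ independent of everything else, and put $y_n=\sum_j\varepsilon_{nj}\lambda_{nj}^{1/2}y_{nj}$. For almost every choice of signs, $\sum|y_n|^2<\infty$, so $\sum\langle\xi_n,y_n\rangle$ converges a.s. By Fubini, for almost every $(\xi_n)$ the Rademacher series
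$$\sum_n\sum_j\varepsilon_{nj}\lambda_{nj}^{1/2}\langle\xi_n,y_{nj}\rangle$$
converges a.s. By the Khintchine and Paley–Zygmund inequalities, its coefficients are square summable. This is (12).

Lemma 6 now gives a modification $\xi_n'=\xi_n1_{\Omega_n}$ satisfying the upper bound in (4). It is still universal.

Suppose that $\liminf_n\min_{|y|=1}\mathbb E|\langle\xi_n',y\rangle|=0$. Choose $n_1<n_2<\cdots$ and unit vectors $y_k$ with $\mathbb E|\langle\xi_{n_k}',y_k\rangle|\le2^{-k}$. Then $\sum\langle\xi_{n_k}',y_k\rangle$ converges a.s., while the Gaussian series diverges. This is a contradiction. So the lower bound holds for all large $n$. We replace the finitely many other terms by Gaussian vectors.

Finally, let $m_n=\mathbb E\xi_n'$ and $\sum|y_n|^2<\infty$. The series $\sum\langle\xi_n',y_n\rangle$ converges a.s. by universality. The series $\sum\langle\xi_n'-m_n,y_n\rangle$ converges a.s. because its variances are summable. So $\sum\langle m_n,y_n\rangle$ converges for every such $(y_n)$. By Banach–Steinhaus, $\sum|m_n|^2<\infty$. ∎

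### Proof of Corollary 2

Write the coordinate vector of $u_n$ as $\|u_n\|_{L^2}v_n$, with $|v_n|=1$. Then (1) is $\sum T_n\xi_n$, where
$$\xi_n=\sqrt{d_n}M_nv_n,\qquad T_nh=\|u_n\|_{L^2}\,d_n^{-1/2}\sum_ih_i\phi_{n,i}.$$
Here $|t_n|^2=\|u_n\|_{L^2}^2e_n/d_n$. The sufficiency proof, including (11), gives the first claim of (a) and the "if" part of (b).

Invariant matrices are centered when integrable. For a Haar matrix $U$ of size $d_n$ and a complex matrix $a$, every moment of $\sqrt{d_n}\operatorname{tr}(Ua)$ is equivalent to $\|a\|_2$, uniformly in $d_n$ [MaP; see also I1]. Replace $M_n$ by $UM_n$ and take $a=M_nvw^*$. This gives the equivalence with (5).

For the "only if" part of (b), take $X=\mathbb R$ and fix $(v_n)$. The necessity proof above needs only maps $T_n$ whose values are compactly supported step functions on $[0,\infty)$. Given such $T_n$, regard it as a map into $L^2$, choose $a_n>\|T_n\|$, and put $R_n=(a_n^2I-T_n^*T_n)^{1/2}$.

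Let $W_n:\mathbb C^{d_n}\to L^2(-\infty,0)$ send the standard basis to $L^2$-normalized indicators of disjoint intervals. Since $p\ne2$, a suitable choice of lengths makes the norm of $W_n$ as a map into $L^p$ as small as we wish. We may therefore arrange that
$$\sum_n\big(\|W_nR_n\xi_n\|_{L^p}+\|W_nR_ng_n\|_{L^p}\big)<\infty\quad\text{a.s.}$$

The map $\widetilde T_n=T_n+W_nR_n$ is $a_n$ times an isometry into $L^2$. Let $(\phi_{n,i})_i$ be the image of the standard basis under $a_n^{-1}\widetilde T_n$, and let $u_n=\sqrt{d_n}\,\widetilde T_nv_n$. Then $\sum\widetilde T_n\xi_n$ is the series (1). By hypothesis it converges a.s. exactly when (3) holds, that is, when $\sum\widetilde T_ng_n$ converges a.s. The same equivalence follows for $T_n$, so the necessity proof applies. ∎

## 4. A change of density for Gaussian matrix sums

Fix a finite set $J$ of indices. Let $\mathcal A$ be the algebra of block diagonal matrices with blocks of sizes $d_n$, $n\in J$. Put $G=\bigoplus G_n$. For a linear map $T:\mathcal A\to B$, define
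$$g(A)=\mathbb E\|T(GA)\|.$$
A *density* is a positive semidefinite element of $\mathcal A$ of trace 1.

Call $(B,r)$ *admissible* if one of the following holds:

* $B$ has cotype $q<r<\infty$;
* $B$ has cotype 2 and $r=2$;
* $B=S_r$ with $2<r<\infty$.

**Proposition 7.** *If $(B,r)$ is admissible, then for every $T$ there is a density $\rho$ such that*
$$g(A)\le C\,g(I)\,\|A\rho^{1/r}\|_r\qquad(A\in\mathcal A).\tag{13}$$
*The constant depends only on $q,r,C_q$ in the first two cases, and only on $r$ in the third.*

Step 2 below is Pisier's extremal argument for factorization through a state [P]. Step 3 uses the weighted interpolation scale of Kosaki [K]. Junge and Parcet [JP] combine related tools for another purpose. Step 4 resembles Beigi's interpolation proof of data processing [B].

We use the three lines theorem for Schatten norms in the following form. Let $\Psi$ be a matrix-valued entire function, bounded on $a\le\operatorname{Re}z\le b$, where $0\le a<b\le1$. Then $x\mapsto\sup_y\|\Psi(x+iy)\|_{1/x}$ is log-convex on $[a,b]$. Complex powers of a positive semidefinite matrix are taken to be zero on its kernel.

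*Proof.* In Steps 1–3, $B$ has cotype $q$. Put $N(A)=(\mathbb E\|T(GA)\|^q)^{1/q}$. This is a seminorm, equivalent to $g$ with constants depending only on $q$.

**Step 1: a summing inequality.** The law of $GA$ depends only on $A^*A$. More generally, for independent copies $G^{(i)}$ of $G$, the sum $\sum G^{(i)}A_i$ has the law of $G(\sum A_i^*A_i)^{1/2}$, as one sees by comparing covariances.

Suppose that $\sum A_i^*A_i\le I$. Add one more matrix to make the sum equal to $I$. Cotype then gives
$$\sum_iN(A_i)^q\le C_q^q\,\mathbb E\Big\|\sum_i\varepsilon_iT(G^{(i)}A_i)\Big\|^q=C_q^qN(I)^q.$$
So the quantity
$$\pi=\sup\Big\{\Big(\sum N(A_i)^q\Big)^{1/q}:\ \sum A_i^*A_i\le I\Big\}$$
is at most $C_qN(I)$. The case $\pi=0$ is trivial, so rescale $T$ to have $\pi=1$. It now suffices to prove $N(A)\le C(q,r)\|A\rho^{1/r}\|_r$.

**Step 2: the density.** Choose families $(A_{k,i})_i$ approaching the supremum, and define
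$$P(V)=\limsup_k\Big(\sum_iN(A_{k,i}V)^q\Big)^{1/q}.$$
This is a seminorm with $P(I)=1$ and $P(V)\le\|V\|_\infty$. By Hahn–Banach there is a real linear functional $f$ on the self-adjoint part of $\mathcal A$ with $f(I)=1$ and $|f|\le P$. Since $\|f\|=f(I)=1$, it is positive. Thus $f=\operatorname{tr}(\rho_0\,\cdot)$ for a density $\rho_0$.

Let $\|A\|_\infty\le1$ and $V=(I-A^*A)^{1/2}$. Then
$$A^*A+\sum_i(A_{k,i}V)^*(A_{k,i}V)\le I,$$
so $N(A)^q+P(V)^q\le1$. Also $P(V)\ge f(V)\ge f(V^2)=1-f(A^*A)$. Hence
$$N(A)^q\le1-(1-f(A^*A))^q\le q\,f(A^*A).$$
Put $\rho=\frac12(\rho_0+I/\operatorname{tr}I)$, an invertible density. Since $(2q)^{1/q}\le2$, homogeneity gives
$$N(A)\le2\,\|A\rho^{1/2}\|_2^{2/q}\,\|A\|_\infty^{1-2/q}\qquad(A\in\mathcal A).\tag{14}$$
This settles the case $r=q=2$.

**Step 3: interpolation.** Let $r>q$ and $\|A\rho^{1/r}\|_r=1$. Write $A\rho^{1/r}=WD^{1/r}$, with $W\in\mathcal A$ unitary and $D$ a density. The entire function $F(z)=WD^z\rho^{-z}$ satisfies
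$$F(1/r)=A,\qquad\|F(iy)\|_\infty\le1,\qquad\|F(\tfrac12+iy)\rho^{1/2}\|_2\le1.\tag{15}$$

For $t\ge1$, apply the Poisson formula on the strip $0\le\operatorname{Re}z\le1/2$ to $t^{1-rz}F(z)$ at the point $1/r$. Let $A_t$ be the contribution of the line $\operatorname{Re}z=0$. Then
$$\|A_t\|_\infty\le t,\qquad\|(A-A_t)\rho^{1/2}\|_2\le t^{1-r/2}.$$
In the real case, replace $A_t$ by its entrywise real part; both bounds persist.

We have $A_t\to A$ as $t\to\infty$. By (14), $N(A_1)\le2$ and
$$N(A_{2^{k+1}}-A_{2^k})\le2\big(2\cdot2^{k(1-r/2)}\big)^{2/q}\big(3\cdot2^k\big)^{1-2/q}\le6\cdot2^{k(1-r/q)}.$$
These bounds are summable because $r>q$. This proves (13).

**Step 4: the case $B=S_r$.** We may assume that $T$ takes values in square matrices of a fixed finite size. The general case follows by compressing $T$ and passing to a convergent subsequence of densities. In the real case, extend $T$ complex-linearly.

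Let $(\omega_\alpha)$ list the matrices $d_n^{-1/2}e^{(n)}_{ij}$, where the $e^{(n)}_{ij}$ are the matrix units of block $n$. Let $\Gamma(A)$ be the block column with entries $T(\omega_\alpha A)$. Define $\Gamma'(A)$ in the same way from the transposed matrices. Lust-Piquard's noncommutative Khintchine inequality [L] states that
$$g(A)\asymp_r\|\Gamma(A)\|_r+\|\Gamma'(A)\|_r.$$

Direct expansion gives $\Gamma(A)^*\Gamma(A)=\Phi(A^*A)$, where $\Phi$ is the positive linear map
$$\Phi(a)=\sum_nd_n^{-1}\sum_{i,k,l}(a_n)_{kl}\,T(e^{(n)}_{ik})^*\,T(e^{(n)}_{il}).$$
Assume $T\neq0$ and put $Q=\Phi(I)$. Rescale $\Gamma$ so that $\|\Gamma(I)\|_r^r=\operatorname{tr}Q^{r/2}=1$. Define a density $\rho_1$ by
$$\operatorname{tr}(\rho_1a)=\operatorname{tr}\big(Q^{r/2-1}\Phi(a)\big).$$
Define $\rho_2$ in the same way from $\Gamma'$, and put $\rho=\frac13(\rho_1+\rho_2+I/\operatorname{tr}I)$.

Given $A$ with $\|A\rho^{1/r}\|_r=1$, take $F$ as in (15) and put
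$$\Psi(z)=\Gamma(F(z))\,Q^{(rz-1)/2}.$$
For every $V$ we have $\Gamma(V)^*\Gamma(V)\le\|V\|_\infty^2Q$. It follows that $\Psi(1/r)=\Gamma(A)$ and $\|\Psi(iy)\|_\infty\le1$. On $\operatorname{Re}z=1/2$,
$$\|\Psi(z)\|_2^2=\operatorname{tr}\big(\rho_1F(z)^*F(z)\big)\le3.$$
The three lines theorem gives $\|\Gamma(A)\|_r\le3^{1/r}\|\Gamma(I)\|_r$. The same argument applies to $\Gamma'$, and (13) follows. ∎

## 5. Proof of Theorem 3

### Sufficiency

We prove (7) for every admissible pair $(B,r)$, assuming that the $M_n$ satisfy (6). Lemma 5 then gives universality.

Keep the notation of Section 4, with $T(A)=\sum T_n(A_n)$ and $M=\bigoplus M_n$. Let $U=\bigoplus U_n$ have independent Haar blocks, independent of $M$ and $G$. Put
$$h(A)=\mathbb E\|T(UA)\|.$$
This seminorm satisfies $h(VA)=h(A)$ for every unitary $V\in\mathcal A$. The unit ball of $\mathcal A$ is the convex hull of its unitaries, so $h(A)\le\|A\|_\infty h(I)$. By invariance, $M$ has the law of $UM$, and so $\mathbb E\|T(M)\|=\mathbb E\,h(M)$.

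**Haar sums are dominated by Gaussian sums.** This step is classical [MaP]. By invariance, $\mathbb E|G_n|=\mathbb E|G_n^*|=\gamma_nI$ for a scalar $\gamma_n$. We have $\mathbb E\operatorname{tr}|G_n|^2=d_n$ and $\mathbb E\operatorname{tr}|G_n|^4\le3d_n$. Hölder's inequality gives $\gamma_n\ge3^{-1/2}$.

The matrix $G$ has the law of $|G^*|U$. Jensen's inequality conditional on $U$, followed by the scalar contraction principle, gives
$$\big(\mathbb E\|T(UA)\|^r\big)^{1/r}\le\sqrt3\,\big(\mathbb E\|T(GA)\|^r\big)^{1/r}\lesssim_r g(A).\tag{16}$$

**The upper bound.** Apply (16) and Proposition 7 conditionally on $M$. The density $\rho=\bigoplus\rho_n$ depends only on $T$. Therefore
$$\mathbb E\|T(M)\|^r\le C^rg(I)^r\sum_n\mathbb E\|M_n\rho_n^{1/r}\|_r^r\le C^rK^rg(I)^r.\tag{17}$$
This uses only independence, invariance and the second inequality in (6). The constant $C$ does not depend on $K$.

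**Gaussian sums are dominated by Haar sums.** Write $G=G'+G''$, where $G_n''=G_n1_{\{\|G_n\|_\infty>L\}}$. Both $G'$ and $G''$ have independent invariant blocks.

It is standard that $\sup_n\mathbb E\|G_n\|_\infty^{r+1}<\infty$. So $G''$ satisfies the second inequality in (6) with $K^r\lesssim_r1/L$. By (17), we can choose $L$, independently of $T$ and $\mathcal A$, such that $\mathbb E\|T(G'')\|\le g(I)/2$. Also
$$\mathbb E\|T(G')\|=\mathbb E\,h(G')\le L\,h(I).$$
Hence $g(I)\le2L\,h(I)$.

**The lower bound.** By Hahn–Banach there is $b\in\mathcal A$ with $\operatorname{Re}\operatorname{tr}b=h(I)$ and $\operatorname{Re}\operatorname{tr}(Ab)\le h(A)$ for all $A$. Replace $A$ by $VA$ and maximize over unitaries $V\in\mathcal A$. This gives $\|Ab\|_1\le h(A)$. Consequently
$$\mathbb E\|T(M)\|\ge\sum_n\mathbb E\|M_nb_n\|_1\ge c\|b\|_1\ge c\,h(I)\ge\frac c{2L}\,g(I).$$

This proves (7), and hence (a). It also proves sufficiency in (b), since $S_1$ has cotype 2 [T].

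### Necessity in (b)

Suppose that $(M_n)$ is universal for $S_r$, with $r>2$, or for $S_1$. In the second case put $r=2$. Since $S_1$ contains $\ell^2\cong S_2$, the sequence is universal for $S_r$ in both cases.

Take $\|b_{nj}\|_r=1$ (finitely many for each $n$) and summable $\lambda_{nj}\ge0$. Define
$$T_n(A)=\bigoplus_j\lambda_{nj}^{1/r}Ab_{nj},$$
placing all the blocks at disjoint diagonal positions in $S_r$. The Gaussian series converges a.s., because $\sup_n\mathbb E\|G_n\|_\infty^r<\infty$. Therefore
$$\sum_{n,j}\lambda_{nj}\|M_nb_{nj}\|_r^r<\infty\quad\text{a.s.}$$
These norms depend only on $|M_n|$. Lemma 6, applied to $(|M_n|)$, gives a modification $M_n'=M_n1_{\Omega_n}$ satisfying the second inequality in (6). It is invariant because $\Omega_n\in\sigma(|M_n|)$.

Let $\mathcal B_n$ be the set of matrices $b$ with $\|b\|_1=1$. When $r>2$, restrict it to matrices of rank one, for which all Schatten norms of $M_n'b$ coincide. We claim that
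$$\liminf_n\ \inf_{b\in\mathcal B_n}\mathbb E\|M_n'b\|_1>0.\tag{18}$$
Otherwise, along a subsequence, choose $b_k\in\mathcal B_{n_k}$ with $\mathbb E\|M_{n_k}'b_k\|_1\le2^{-k}$. Then $\sum M_{n_k}'b_k$ converges a.s. But $\mathbb E\|G_{n_k}b_k\|_1\ge\gamma_{n_k}\ge3^{-1/2}$, so the Gaussian series diverges in the space considered. This contradicts universality.

For $S_1$, (18) is the first inequality in (6) for large $n$.

For $r>2$, (18) gives $\mathbb E[M_n'^*M_n']\ge c_0I$ for large $n$, with $c_0>0$. Define $\vartheta\in(0,1)$ by $\frac12=\vartheta+\frac{1-\vartheta}r$. For a density $\rho$, apply the three lines theorem to $z\mapsto M_n'\rho^z$, and then Hölder's inequality on $\Omega$. This gives
$$c_0\le\mathbb E\|M_n'\rho^{1/2}\|_2^2\le\big(\mathbb E\|M_n'\rho\|_1\big)^{2\vartheta}\big(\mathbb E\|M_n'\rho^{1/r}\|_r^r\big)^{2(1-\vartheta)/r}.$$
The last factor is at most $K^{2(1-\vartheta)}$. Taking $\rho=|b^*|/\|b\|_1$ gives the first inequality in (6) for large $n$.

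In both cases, replace the finitely many remaining terms by Haar matrices. This proves (b).

Part (c) follows from (a) and (b), because $S_r$ has cotype $\max(2,r)$ [T]. ∎

**Remark.** In (a) one cannot take $r=q>2$, even when $d_n=1$. The Lorentz space $\ell^{q,1}$, with norm $\int_0^\infty\#\{k:|x_k|>t\}^{1/q}\,dt$, has cotype $q$ [C]. Let $\zeta_k$ be i.i.d. and symmetric, with
$$\mathbb E|\zeta_1|^q<\infty,\qquad\int_0^\infty\mathbb P(|\zeta_1|>t)^{1/q}\,dt=\infty.$$
By the law of large numbers and Fatou's lemma, $N^{-1/q}\|(\zeta_1,\dots,\zeta_N)\|\to\infty$ a.s. For Gaussian variables this quantity has bounded expectation, by Jensen's inequality. Disjoint blocks of rapidly growing lengths $N_k$, with weights $2^{-k}N_k^{-1/q}$, then contradict universality.

## 6. Proof of Theorem 4

Sogge's spectral cluster estimate [S] states that $\|\phi\|_{L^p}\lesssim n^\delta\|\phi\|_{L^2}$ for $\phi\in E_n$, where
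$$\delta=\max\Big(\frac{d-1}2\Big(\frac12-\frac1p\Big),\ \frac{d-1}2-\frac dp\Big)=(d-1)\Big(\frac12-\frac1s\Big).$$
Thus $d_n^{-1/2}n^\delta\asymp d_n^{-1/s}$.

### Sufficiency

Assume (9). Then $\zeta$ has finite variance, since $s>2$. By (10), Corollary 2(a) applies with exponent 2. So a.s. convergence of (1) in $L^p\subset L^2$ implies $\sum\|u_n\|_{L^2}^2<\infty$.

Conversely, suppose that this sum is finite. For $\nu=(n,i,j)$ put
$$f_\nu=d_n^{-1/2}\langle u_n,\phi_{n,j}\rangle\phi_{n,i},\qquad\alpha_\nu=d_n^{-1/s}|\langle u_n,\phi_{n,j}\rangle|.$$
Then $\|f_\nu\|_{L^p}\lesssim\alpha_\nu$, the function $\sum_\nu|f_\nu|^2$ is bounded, and
$$\sum_\nu\alpha_\nu^s=\sum_{n,j}|\langle u_n,\phi_{n,j}\rangle|^s<\infty.$$

Let $\zeta_\nu'=\zeta_\nu1_{\{\alpha_\nu|\zeta_\nu|\le1\}}$. Integrating (9), and using $1<s<p$ and $\mathbb E\zeta=0$, we get
$$\mathbb P(\zeta_\nu'\ne\zeta_\nu)+\alpha_\nu|\mathbb E\zeta_\nu'|+\alpha_\nu^p\,\mathbb E|\zeta_\nu'|^p\lesssim\alpha_\nu^s.$$
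By the first two bounds, it suffices to show that $\sum(\zeta_\nu'-\mathbb E\zeta_\nu')f_\nu$ converges a.s. Rosenthal's inequality, applied at each point and integrated, gives
$$\mathbb E\Big\|\sum_{\nu\in J}(\zeta_\nu'-\mathbb E\zeta_\nu')f_\nu\Big\|_{L^p}^p\lesssim\int_X\Big(\sum_{\nu\in J}|f_\nu|^2\Big)^{p/2}+\sum_{\nu\in J}\alpha_\nu^s.$$
So the series converges in $L^p(\Omega;L^p)$, and hence almost surely.

### Necessity

We first show that every subspace $F\subset E_n$ with $\dim F\ge d_n/2$ contains an $L^2$-unit vector $\phi$ with $\|\phi\|_{L^p}\gtrsim n^\delta$.

Suppose that $p\ge\frac{2(d+1)}{d-1}$. The spectral function of $F$ has integral at least $d_n/2$. So some unit $\phi\in F$ has $\|\phi\|_{L^\infty}\gtrsim n^{(d-1)/2}$. Bernstein's inequality $\|\phi\|_{L^\infty}\lesssim n^{d/p}\|\phi\|_{L^p}$ on $E_n$ (see [BGT, §2]) gives the claim.

Now let $X$ be the sphere and $p<\frac{2(d+1)}{d-1}$. Let $Y$ be the $L^2$-normalization of $(x_1+ix_2)^n$. It satisfies $\|Y\|_{L^a}\asymp n^{\frac{d-1}2(\frac12-\frac1a)}$ for each $a\ge1$, so $\|Y\|_{L^{p'}}\asymp n^{-\delta}$. The group $O(d+1)$ acts irreducibly on $E_n$. By Schur's lemma, the average of $\|P_F(Y\circ R)\|_{L^2}^2$ over $R\in O(d+1)$ is $\dim F/d_n\ge1/2$, where $P_F$ is the orthogonal projection onto $F$. Hence $|\langle\phi,Y\circ R\rangle|\ge2^{-1/2}$ for some $R$ and some unit $\phi\in F$. Hölder's inequality gives the claim.

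Applying the claim to successive orthogonal complements, we obtain orthonormal bases with
$$d_n^{-1/2}\|\phi_{n,i}\|_{L^p}\gtrsim d_n^{-1/s}\qquad(1\le i\le\lceil d_n/2\rceil).$$

Suppose that (9) fails. It then also fails for the difference $\tilde\zeta$ of two independent copies of $\zeta$. Choose $t_k$ with
$$\mathbb P(|\tilde\zeta|>t_k)\ge(2^k/t_k)^s,$$
growing so fast that there are $n_1<n_2<\cdots$ with $d_{n_k}\asymp(t_k/2^k)^s$. Put $u_{n_k}=2^{-k}\phi_{n_k,1}$, and $u_n=0$ for all other $n$. Then $\sum\|u_n\|_{L^2}^2<\infty$.

The symmetrization of the $n_k$-th term of (1) is
$$2^{-k}d_{n_k}^{-1/2}\sum_i\tilde\zeta_{n_k,i,1}\,\phi_{n_k,i}.$$
With probability bounded below, $|\tilde\zeta_{n_k,i,1}|>t_k$ for some $i\le\lceil d_{n_k}/2\rceil$. That summand then has $L^p$ norm $\gtrsim2^{-k}t_kd_{n_k}^{-1/s}\asymp1$.

For independent symmetric vectors, Lévy's inequality gives $\mathbb P(\max_i\|V_i\|>t)\le2\,\mathbb P(\|\sum V_i\|>t)$. So the symmetrized terms do not tend to zero in probability, and neither do the terms of (1). Hence (1) does not converge a.s. ∎
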